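\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Res}{Res}

\title{Closed asymptotic formulas for generalized integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

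\begin{document}

\begin{abstract}
We determine when the coefficients $p_f(n)$ of $\prod_{n\ge1}(1-q^n)^{-f(n)}$, with $f\ge0$, have an asymptotic formula in closed form. A closed form may involve $\exp$, $\log$, $\Gamma$, $\zeta$ and arbitrary convergent power series in one variable, followed by any number of integrations and non-oscillating solutions of linear differential equations. If the Dirichlet series of $f$ has a multiple pole, or an unbounded branch point of Selberg--Delange type, at a positive abscissa of convergence, then no such expression approximates even $\log p_f(n)$ with a relative error below all powers of $1/\log n$. Under Meinardus-type conditions we obtain a complete classification, and we decide exactly when the Lambert function $W$ suffices. The key result is that no closed form has a non-constant asymptotic expansion in powers of $1/W$. It proves a conjecture of Onggarbay and Yeliussizov, and it also rules out closed formulas for the Bell numbers and, at the precision of the prime number theorem, for the $n$-th prime.
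\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hardy and Ramanujan \cite{HR18} found an elementary function asymptotic to the number of partitions of $n$, namely $e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$. For weights $f\colon\mathbb N\to\R_{\ge0}$, put
\[
P(\rho):=\prod_{n\ge1}(1-e^{-n\rho})^{-f(n)}=\sum_{n\ge0}p_f(n)e^{-n\rho},\qquad \Psi:=\log P,\qquad D(s):=\sum_{n\ge1}\frac{f(n)}{n^s}.
\]
Elementary formulas for $p_f(n)$ were obtained by Meinardus \cite{Mei} and many later authors, see \cite{DT,BBBF}, when the rightmost singularity of $D$ is a simple pole. For other singularities the known formulas contain the root of a transcendental equation. This happens for partitions into primes \cite{Vau} and for divisor weights \cite{AGW}. Onggarbay and Yeliussizov \cite{OY} treated poles of any order $k$, using the Lambert function for $k=2$ and a generalized Lambert function \cite{MB} for $k\ge3$. They conjectured that these functions cannot be approximated within a negative power of $n$ by Hardy's logarithmico-exponential functions (LE-functions).

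Behind this conjecture is a question about $p_f(n)$ itself. Are the implicit functions produced by the saddle-point method, or are they forced on every asymptotic formula?

\subsection{Synopsis of main results}
We show that they are forced, even if one admits far more than LE-functions. Theorem~\ref{thm:main} excludes closed formulas under a hypothesis on $D$ at a single point. Theorem~\ref{thm:class} classifies, in the setting of \cite{OY}, the weights for which $p_f(n)$ has a non-oscillating formula, a closed formula, or a formula with the Lambert function. Both rest on Theorem~\ref{thm:scale}, which is independent of partitions and contains the conjecture of \cite{OY}.

\subsection{Closed formulas and main conditions}
A \emph{Hardy field} is a field of germs of real functions at $x=+\infty$ that contains $\R$ and is closed under differentiation. Its elements have eventually constant sign, which makes precise the idea of a non-oscillating formula.

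To specify the special functions we allow, fix any polynomially bounded o-minimal expansion $\cR$ of the real field that defines all real powers and $\exp|_{[0,1]}$. A \emph{superposition} is a germ obtained from $x$ and real constants by finitely many of the following operations:
\begin{itemize}
\item field operations, and taking a continuous real root of a nonzero polynomial whose coefficients have already been obtained;
\item $a\mapsto e^a$, and $a\mapsto\log a$ for $a>0$;
\item $a\mapsto\varphi(a)$, where $\varphi\colon\R\to\R$ is any function of one variable definable in $\cR$.
\end{itemize}
The reader may take for $\cR$ the structure $\R_{\mathcal G^*}$ of Rolin, Servi and Speissegger \cite{RSS}. The operations then include $\Gamma$ on $(0,\infty)$, $\zeta$ on $(1,\infty)$, and \emph{every} real-analytic function on a compact interval. The superpositions form a Hardy field $\cS$ containing all LE-functions.

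Call an extension $F\subset F(y,y',y'',\dots)$ of Hardy fields a \emph{linear step} if $y$ satisfies a nontrivial linear differential equation over $F$, homogeneous or not. Call it a \emph{Lambert step} if $ye^y\in F$. Linear steps supply algebraic functions, exponentials, logarithms, primitives, and non-oscillating Bessel and hypergeometric functions of the elements of $F$. Consider finite towers of Hardy fields $\R(x)\subset F_0\subset\dots\subset F_m$. An element of $F_m$ is called
\begin{itemize}
\item a \emph{closed formula}, if $F_0\subset\cS$ and all steps are linear;
\item a \emph{Lambert formula}, if $F_0=\R(x)$ and each step is linear or Lambert.
\end{itemize}

Throughout, $D$ has abscissa of convergence $\alpha\in(0,\infty)$, and we put $\nu:=\alpha/(1+\alpha)$. Our first theorem needs only the following local condition.
\begin{enumerate}
\item[(S)] There are $\kappa\ge0$ and functions $G_1,G_2$, real-analytic at $\alpha$ with $G_1(\alpha)\neq0$, such that for $s>\alpha$ close to $\alpha$
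\[
D(s)=\frac{G_1(s)}{(s-\alpha)^{\kappa}}+G_2(s)\ \text{ if }\kappa>0,\qquad D(s)=G_1(s)\log\frac1{s-\alpha}+G_2(s)\ \text{ if }\kappa=0.
\]
\end{enumerate}
To prove that formulas exist, we use the conditions of \cite{OY}.
\begin{enumerate}
\item[(A1)] For some $\varepsilon\in(0,1)$ and $\sigma_0\in(0,\alpha)$, the function $D$ is meromorphic on $\Re s\ge-\varepsilon$, has a pole of order $k$ at $\alpha$, and has all its other poles in $-\varepsilon<\Re s<\sigma_0$.
\item[(A2)] For some $a<\pi/2$ and some sequence $T_j\to\infty$, we have $D(s)\ll e^{a|\Im s|}$ on the lines $\Re s=-\varepsilon$ and $\Re s=\sigma_0$, and on the half-lines $\Im s=\pm T_j$, $\Re s\ge-\varepsilon$.
\item[(A3)] The infimum over primes $p$ of $\sum_{p\nmid n}f(n)$ exceeds $\alpha/2$.
\end{enumerate}

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Assume \textup{(S)} with $\kappa\ne1$. For every closed formula $L$ there is $c>0$ such that
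\[
|\log p_f(n)-L(n)|\ge n^{\nu}(\log n)^{-c}
\]
for infinitely many $n$. In particular, $p_f(n)$ is not asymptotic to a closed formula.
\end{theorem}

Here $\log0=-\infty$. For the classification, recall that
\begin{equation}\label{eq:mellin}
D^*(s):=\Gamma(s)\zeta(s+1)D(s)=\int_0^\infty\Psi(\rho)\rho^{s-1}\,d\rho,\qquad\Re s>\alpha.
\end{equation}
If $\alpha$ is a pole of order $k$, then
\[
Q_0(v):=\Res_{z=0}D^*(\alpha+z)e^{zv}\qquad\text{and}\qquad Q_1:=\alpha Q_0+Q_0'
\]
are polynomials of degree $k-1$ with positive leading coefficients. Let $\Psi_{\R}(\rho)$ be the sum of the residues of $D^*(s)\rho^{-s}$ at its poles in $[0,\alpha]$, and consider the condition
\begin{equation}\tag{R}
\Psi(\rho)-\Psi_\R(\rho)\to0,\qquad\rho\to0^+.
\end{equation}

\begin{theorem}\label{thm:class}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item[(i)] $p_f(n)$ is asymptotic to an element of some Hardy field if and only if \textup{(R)} holds. In that case there are finitely many real numbers $a_j$ and rational functions $r_j$ such that
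\begin{equation}\label{eq:normal}
p_f(n)\sim v^{(1-k)/2}\exp\Big(\sum_j r_j(v)e^{a_jv}\Big),
\end{equation}
where $v$ is the largest solution of $e^{(1+\alpha)v}Q_1(v)=n$.
\item[(ii)] $p_f(n)$ is asymptotic to a closed formula if and only if \textup{(R)} holds and $k=1$. In that case it is asymptotic to the exponential of a finite sum of terms $c\,n^a(\log n)^b$.
\item[(iii)] $p_f(n)$ is asymptotic to a Lambert formula if and only if \textup{(R)} holds and $Q_1(v)=c\,(v-v_0)^{k-1}$ for some real $c$ and $v_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:R}
The ``only if'' parts need only that $D$ is meromorphic on $\Re s\ge0$. Condition (R) implies that $D$ has no non-real pole in this half-plane (Proposition~\ref{prop:osc}). Under (A1) and (A2), the converse holds when $D$ has finitely many poles in $-\varepsilon<\Re s<0$, because $\Psi(\rho)$ is the sum of all residues in $\Re s>-\varepsilon$ up to $O(\rho^\varepsilon)$ \cite[Corollary~3.8]{OY}.
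\end{remark}

\subsection{Applications}
The number of $n$-dimensional representations of $SU(2)^r$ has a closed asymptotic formula only for $r=1$, and a Lambert formula only for $r\le2$. There is no closed formula for partitions into primes, into sums of two squares, or into squarefree parts, nor for the weights given by ordered factorizations. Section~\ref{sec:examples} treats these examples, as well as the Bell numbers and the $n$-th prime.

\subsection{Plan of the proof}
We compute modulo germs smaller than all powers of $1/\log x$, so that approximations become identities in a residue field. In Section~\ref{sec:residue} we show that solutions of linear differential equations obey a rational addition law, and that such laws survive reduction. We then show that elements with an addition law are independent of any differential field of residues that omits $\log x$. The Laurent series in $1/W$ form such a field.

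An arbitrary function $\varphi$ need not satisfy any differential equation. To handle it, we construct in Section~\ref{sec:super} a second derivation $\xi$, which respects every $\varphi$ and annihilates $W$. A suitable combination of $\xi$ and the usual derivation annihilates $\varphi(a)$. Thus $\varphi(a)$ does solve a linear equation, for a derivation that depends on $a$. In Section~\ref{sec:proofs} we finish the proofs and pass to $p_f(n)$ by a Legendre transform.

\subsection{Comparison with previous works}
The function $W$ is not Liouvillian \cite{BCDJ}, and its differential equation was studied by Rosenlicht \cite{Ros74}; these results concern exact identities. Hardy \cite{Har} raised the problem of approximation, for the inverse $e^{x/W(x)}$ of $(\log x)(\log\log x)$. After Shackell \cite{Sha} had settled a variant, van den Dries, Macintyre and Marker \cite{DMM} proved that this inverse is not asymptotic to an LE-function; see also \cite{vdH,KK}. This is the closest earlier result. With finitely many Newton steps it already gives the case of the conjecture of \cite{OY} that concerns $W$ itself. The idea of passing to a residue field comes from \cite{DMM,KK}, where the argument ends with Liouville's theorem on elementary functions. We replace that theorem by the addition laws and the second derivation, and this is what allows differential equations and arbitrary functions of one variable.

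Taylor morphisms are a standard tool of differential Galois theory \cite{Ume}, and the scales in Section~\ref{sec:super} are a standard device in the theory of exponential fields. The argument with differential forms in Section~\ref{sec:lambertproof} follows Ax \cite{Ax} and Rosenlicht \cite{Ros76}. The existence statements in Theorem~\ref{thm:class} are deduced from the saddle-point formula of \cite{OY}.

\subsection{Notation}
We write $u=\log x$, $\ell=\log\log x$ and $\partial=x\,d/dx=d/du$. The symbols $\ll$, $\asymp$, $\sim$ have their usual meaning, and $\approx$ denotes an asymptotic expansion to all orders. A function is \emph{negligible} if it is $O(u^{-N})$ for every $N$. Linear disjointness is always over $\R$.

\section{The Lambert scale and further results}\label{sec:further}

For real $d\ne0$, let $\omega=\omega_d(x)$ be the solution tending to infinity of
\begin{equation}\label{eq:omega}
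\omega+d\log\omega=\log x.
\end{equation}
Thus $\omega_1=W$, and $\omega_d(x)=d\,W(x^{1/d}/d)$ for $d>0$.

\begin{theorem}\label{thm:scale}
Let $d\ne0$ and $a_n\approx\sum_{j\ge j_0}c_j\,\omega_d(n)^{-j}$, where $j$ runs over integers and $c_j\neq0$ for some $j\ne0$. For every closed formula $L$ there is $c>0$ such that $|a_n-L(n)|\ge(\log n)^{-c}$ for all large $n$.
\end{theorem}

The series need not converge. Now let $Q$ be a non-constant real polynomial with positive leading coefficient, and let $w=w_Q(x)$ be the largest solution of $e^wQ(w)=x$.

\begin{corollary}\label{cor:conj}
For every closed formula $L$ there is $c>0$ such that $|w_Q(n)-L(n)|\ge(\log n)^{-c}$ for all large $n$.
\end{corollary}

This proves \cite[Conjecture~2.6]{OY}, which asserts that $w_Q(n)-L(n)=O(n^{-c})$ with $c>0$ is impossible for an LE-function $L$.

\begin{theorem}\label{thm:lambert}
If $Q$ has at least two distinct complex roots, then the conclusion of Corollary~\ref{cor:conj} also holds for every Lambert formula $L$.
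\end{theorem}

\begin{remark}
Three restrictions in these statements cannot be removed.

(a) Convergent power series in \emph{two} variables would suffice. By the implicit function theorem, $\omega=u-d\ell+h(1/u,\ell/u)$ with $h$ analytic at the origin; compare \cite[Lemma~5.16]{OY}.

(b) Oscillating expressions would make the problem trivial. If $|a_n|\le n$, then nested intervals give a real $c$ with $n\sin(2^{n^2}c)-a_n\to0$; compare \cite{Bos}.

(c) Theorem~\ref{thm:lambert} would fail if Lambert formulas could contain arbitrary convergent series. The proof of Lemma~\ref{lem:change} gives $w_Q=\omega_d+\varphi(1/\omega_d)$, with $d=\deg Q$ and $\varphi$ analytic at $0$.
\end{remark}

\section{Analysis of residue fields}\label{sec:residue}

\subsection{Reduction modulo negligible germs}
We recall some facts from \cite{Ros83}. Every element of a Hardy field $H$ has a limit in $[-\infty,\infty]$. The real closure of $H$ is a Hardy field. So is $H(y)$, if the germ $y$ solves $y'=A(y)/B(y)$ with $A,B\in H[Y]$ and $B(y)$ eventually nonzero. We may therefore adjoin $x$, logarithms, exponentials, $\omega_d$ and $w_Q$ to any Hardy field, and we do so without comment.

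Let $H$ be a Hardy field containing $x$ and $u$. For $a\in H$ put $\deg a:=\lim(\log|a|)/\ell$. Then
\[
\cO:=\{a:\deg a<\infty\}
\]
is a valuation ring, whose maximal ideal $\fm$ consists of the negligible elements. L'H\^opital's rule gives
\begin{equation}\label{eq:deg}
\deg\partial a\le\deg a-1.
\end{equation}
Conversely, by integration, for real $r$
\begin{equation}\label{eq:int}
\deg\partial a\le r-1\quad\Longrightarrow\quad\deg(a-c)\le r\ \text{ for some }c\in\R.
\end{equation}
We write $\bar a$ for the residue of $a\in\cO$, and $\overline F$ for the residue field of a subfield $F$. The function $-\deg$ is a real-valued valuation on $\overline H$. Let $\widehat H$ be the completion of $\overline H$ for this valuation. By \eqref{eq:deg}, $\partial$ induces a continuous derivation of $\widehat H$ that still satisfies \eqref{eq:deg}. Applying \eqref{eq:int} to approximations shows that its field of constants is $\R$. We denote the residues of $u$ and $\omega$ by the same letters.

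Call a subfield $Z$ of $\widehat H$ \emph{admissible} if $\R\subset Z$, $\partial Z\subset Z$ and $u\notin Z$. Then $\partial\sigma=1$ has no solution $\sigma\in Z$.

If $\omega\in H$, then the field $\R((1/\omega))\subset\widehat H$ is admissible. Indeed, $\partial\omega=\omega/(\omega+d)$. Also, an element of this field of degree $0$ is a constant plus an element of negative degree, and $u-\omega=d\log\omega$ has degree $0$ but is not of that form.

\subsection{Addition laws}
Let $\delta$ be a derivation of a field $E$ of characteristic zero, and let $F$ be a $\delta$-stable subfield. The Taylor morphism
\[
\tau\colon E\to E[[s]],\qquad\tau(z)=\sum_{j\ge0}\frac{\delta^jz}{j!}s^j,
\]
is an injective ring homomorphism. The series whose coefficients span a finite-dimensional $F$-space form a subring of $E[[s]]$. We say that $z$ has an \emph{addition law over $F$} if $\tau(z)$ is a quotient of two such series. The elements with an addition law form a field containing $F$.

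\begin{lemma}\label{lem:law}
If $z$ satisfies a nontrivial linear differential equation over $F$, then all $\delta^jz$ have addition laws over $F$. If $\delta z=az^2+bz+c$ with $a,b,c\in F$, then $z$ has an addition law over $F$.
\end{lemma}

\begin{proof}
In the first case the $\delta^jz$ span a finite-dimensional $F$-space. In the second, solve the linear system $dA/ds=\tau(b)A+\tau(c)B$, $dB/ds=-\tau(a)A$ with $A(0)=z$ and $B(0)=1$. The coefficients of $A$ and $B$ lie in $F+Fz$. Both $A/B$ and $\tau(z)$ solve $dY/ds=\tau(a)Y^2+\tau(b)Y+\tau(c)$ with $Y(0)=z$, so they are equal.
\end{proof}

The first case includes elements algebraic over $F$ and elements with $\delta z=0$.

The series in an addition law may have coefficients of unbounded size, so they cannot simply be reduced modulo $\fm$. We count dimensions instead, using two facts about valued fields of residue characteristic zero. First, a maximally complete extension of a valued field $F$ contains a maximally complete immediate extension of $F$; this follows from Kaplansky's theory of pseudo-convergence \cite{Kap}. Second, if $\widetilde F$ is maximally complete, then every finite-dimensional $\widetilde F$-subspace of a valued extension field has a \emph{separated basis} $(C_i)$, meaning that $\val\sum a_iC_i=\min\val(a_iC_i)$ for all $a_i\in\widetilde F$; see \cite{Baur} or \cite[Proposition~12.1]{HHM}.

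\begin{proposition}\label{prop:reduce}
Let $\delta$ be a derivation of $H$ that preserves $\cO$, $\fm$ and a subfield $F$. If $z\in\cO$ has an addition law over $F$, then $\bar z$ has an addition law over $\overline F$.
\end{proposition}

\begin{proof}
Put $T=\tau(z)\in\cO[[s]]$. There is a series $B$ with $B(0)\ne0$ such that the coefficients of $B$ and $TB$ span a finite-dimensional $F$-space. Choose maximally complete immediate extensions $\widetilde F\subset\widetilde H$ of $F$ and $H$, for the valuation $\val$ with ring $\cO$. Their residue fields are $\overline F$ and $\overline H$. We do not need to extend $\delta$ to them.

Let $U$ be the $\widetilde F$-span of the coefficients of $B$ and $TB$. Let $S_N$ be the space of polynomials $C\in U[s]$ of degree less than $N$ for which the first $N$ coefficients of $TC$ lie in $U$. It contains the truncations of $B,sB,\dots,s^{N-1}B$, so $\dim S_N\ge N$.

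The values of the nonzero elements of $U$ fall into finitely many classes modulo $\val\widetilde F^\times$. Choose $q_1,\dots,q_r\in U$ representing these classes. Let $V\subset\overline H$ be the $\overline F$-span of the residues of all integral elements of the spaces $q_j^{-1}U$. Then $\dim V\le r\dim U$. Define $\overline S_N$ as we defined $S_N$, with $V$ and $\overline T=\tau(\bar z)$ in place of $U$ and $T$.

Take a separated basis of $S_N$ for the Gauss valuation on $\widetilde H(s)$. At least $N/r$ of its members have values in the class of the same $q_j$. Scale these to have value $\val q_j$, divide them by $q_j$, and reduce. We obtain $\overline F$-linearly independent elements of $\overline S_N$. Hence $\dim\overline S_N\ge N/r$.

Suppose that no nonzero $C\in V[[s]]$ satisfies $\overline TC\in V[[s]]$. The spaces $\overline S_N$ with the truncation maps then have inverse limit zero. They are finite-dimensional, so their images in $\overline S_1$ vanish for large $N$. Division by $s$ then embeds $\overline S_N$ in $\overline S_{N-1}$ for large $N$. Thus $\dim\overline S_N$ is bounded, a contradiction.
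\end{proof}

\begin{proposition}\label{prop:disjoint}
Let $Z\subset\widehat H$ be admissible, and let $\delta$ be a derivation of $\widehat H$ that agrees with $\partial$ on $Z$. Let $G\supset\R$ be a $\delta$-stable subfield linearly disjoint from $Z$. Then the field of elements with an addition law over $G$ is linearly disjoint from $Z$.
\end{proposition}

\begin{proof}
Suppose that $\sum_ia_iz_i=0$, where $z_i\in Z$ and the $a_i$ have addition laws and are not all zero. We show that the $z_i$ are linearly dependent over $\R$. Applying $\tau$ and clearing denominators gives
\[
\sum_iB_i\,\tau(z_i)=0,\qquad B_i\in U[[s]],
\]
where $U$ is a finite-dimensional $G$-space and some coefficient $b$ of some $B_i$ is nonzero.

We first remove $G$ from this relation. The compositum $GZ$ is the fraction field of $G\otimes_\R Z$. Choose a $GZ$-linear map $\pi\colon\widehat H\to GZ$ with $\pi(b)\ne0$. After multiplying $\pi$ by a common denominator, we have $\pi(U)\subset G\otimes V$ for a finite-dimensional $\R$-space $V\subset Z$. Choose an $\R$-linear map $\mu\colon G\to\R$ with $(\mu\otimes\mathrm{id})\pi(b)\ne0$. Apply $\pi$ and then $\mu\otimes\mathrm{id}$ to the coefficients of the relation. Both maps are $Z$-linear, and $\tau(z_i)\in Z[[s]]$. With a basis $(g_j)$ of $V$, we obtain
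\begin{equation}\label{eq:relation}
\sum_{i,j}b_{ij}(s)\,g_j\,\tau(z_i)=0,\qquad b_{ij}\in\R[[s]]\text{ not all zero}.
\end{equation}

Next we make the $b_{ij}$ polynomials. Consider the $\R$-linear maps $\lambda\colon Z\to\R$ that vanish on all elements of sufficiently negative degree. They separate the points of $Z$, and by \eqref{eq:deg} each $\lambda(g_j\tau(z_i))$ is a polynomial in $s$. So \eqref{eq:relation} is equivalent to a homogeneous linear system for the $b_{ij}$ with coefficients in $\R[s]$. It has a nonzero solution in $\R((s))$, and hence one in $\R[s]$. Therefore the $\tau(z_i)$ are linearly dependent over $Z(s)$.

Let $\nabla=\partial-d/ds$ on $Z((s))$, where $\partial$ acts on coefficients. Then $\nabla\tau(z_i)=0$. Take a shortest relation among the $\tau(z_i)$ over $Z(s)$, with one coefficient equal to $1$. Applying $\nabla$ shows that all its coefficients are annihilated by $\nabla$. It remains to see that such elements of $Z(s)$ are real numbers; then we put $s=0$.

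Let $\nabla(A/B)=0$, with $A,B\in Z[s]$ coprime and $B$ monic. Then $B$ divides $\nabla B$, which has smaller degree in $s$. So $\nabla B=0$ and $\nabla A=0$. If a polynomial $\sum_{j\le m}e_js^j$ with $e_m\ne0$ and $m\ge1$ is annihilated by $\nabla$, then $\partial e_m=0$ and $\partial e_{m-1}=me_m$. Thus $\sigma=e_{m-1}/(me_m)\in Z$ satisfies $\partial\sigma=1$, contrary to admissibility. Hence $A,B\in\R$.
\end{proof}

The two propositions together give the inductive step used below.

\begin{corollary}\label{cor:step}
Let $Z\subset\widehat H$ be admissible. Let $\delta$ be a derivation of $H$ that preserves $\cO$, $\fm$ and a subfield $F\supset\R$, and induces a continuous derivation of $\widehat H$ equal to $\partial$ on $Z$. Let $K\subset H$ be generated over $F$ by elements with addition laws over $F$ for $\delta$. If $\overline F$ is linearly disjoint from $Z$, then so is $\overline K$.
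\end{corollary}

\section{Analysis of superpositions}\label{sec:super}

\subsection{Scales}
In this section ``definable'' means definable in $\cR$. The structure $(\cR,\exp)$ is o-minimal \cite[Theorem~B]{DS}, so the germs of its functions form a Hardy field $\cH\supset\cS$. With definable functions applied pointwise, $\cH$ is an elementary extension of $\cR$. For a tuple $m=(m_1,\dots,m_r)$ in $\cH$, the germs $g(m)$ with $g$ definable form an elementary substructure $\cR\langle m\rangle$. It is real closed, and it contains $e^a$ for each of its bounded elements $a$, and $\log a$ for each of its positive elements $a\asymp1$.

Call positive germs $m_1,\dots,m_r$ \emph{independent} if no monomial $m^\lambda=\prod m_i^{\lambda_i}$ with $0\ne\lambda\in\R^r$ is $\asymp1$. The valuation inequality \cite[Section~5]{vdD} says that the group of $\asymp$-classes of nonzero elements of a substructure with $r$ generators is a real vector space of dimension at most $r$. For independent $m$ it has two consequences:
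\begin{itemize}
\item every nonzero element of $\cR\langle m\rangle$ is $\sim c\,m^\lambda$ for some $c\in\R^\times$ and $\lambda\in\R^r$;
\item no $m_i$ is definable from the others, so $m$ lies in no definable set with empty interior.
\end{itemize}

A \emph{scale} is an independent tuple that begins with the iterated logarithms $\log_Nx,\dots,\ell,u,x$ for some $N\ge2$, and satisfies
\[
\log m_i\in M_{i-1}:=\cR\langle m_1,\dots,m_{i-1}\rangle,\qquad i\ge2.
\]
Its \emph{field} is $M=\cR\langle m\rangle$. By induction, every element of $M$ is bounded by an iterated exponential of $x$.

\begin{lemma}\label{lem:scales}
Every element of $M$ that tends to $+\infty$ exceeds a positive power of $m_1$. Every finite set of superpositions lies in the field of some scale.
\end{lemma}

\begin{proof}
We prove the first claim for $M_i$ by induction. Let $b\sim c\,m^\lambda$ tend to $+\infty$, and write $\log m^\lambda=\lambda_1\log m_1+a$ with $a\in M_{i-1}$. If $a$ is bounded, then $b\asymp m_1^{\lambda_1}$. Otherwise $|a|$ exceeds a positive power of $m_1$, so $\log b\sim a$ and $b>m_1$.

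For the second claim, start with the scale $(\ell,u,x)$. It suffices to enlarge a given scale so as to include one logarithm or one exponential. By the first claim, putting $\log m_1$ in front gives a scale. Its field $M'$ contains all $\log m^\lambda$, and hence the logarithms of all positive elements of $M$. Let $a\in M$. If $e^a\asymp m^\lambda$ for some $\lambda$, then $a-\log m^\lambda$ is bounded and $e^a\in M'$. Otherwise $(m_1,\dots,m_r,e^a)$ is a scale.
\end{proof}

\subsection{The second derivation}

\begin{proposition}\label{prop:xi}
Let $d\ne0$. The field $M$ of a scale is a Hardy field containing $\omega=\omega_d$, and it has an $\R$-linear derivation $\xi$ with the following properties.
\begin{enumerate}
\item[(i)] $\xi\varphi(a)=\varphi'(a)\,\xi a$ for non-constant $a\in M$ and definable $\varphi\colon\R\to\R$.
\item[(ii)] If $b$ and $\log b$ lie in $M$, then $c(b):=\xi\log b-\xi b/b$ is a real number. It is $0$ if $b\asymp x^r$ for some real $r$.
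\item[(iii)] $\xi\partial=\partial\xi$, $\ \xi u=d$ and $\xi\omega=0$.
\item[(iv)] There is a constant $C$ such that $\deg\xi b\le\deg b+C$ for all $b\in\cO\cap M$.
\end{enumerate}
\end{proposition}

\begin{proof}
A definable function $g$ is $C^2$ near $m$, and it vanishes near $m$ if $g(m)=0$. So any $a_1,\dots,a_r\in M$ define a derivation $g(m)\mapsto\sum_ia_ig_i(m)$ of $M$, where the $g_i$ are the partial derivatives. Call these derivations \emph{vector fields}. They satisfy (i) and are closed under commutators. We have $\partial m_1=1/(m_2\cdots u)$, and $\partial m_i=m_i\,\partial\log m_i$ for $i\ge2$. By induction all $\partial m_i$ lie in $M$. Thus $M$ is a Hardy field and $\partial$ is a vector field.

Define a vector field $\theta$ recursively by
\[
\theta m_1=0,\qquad\theta m_i=(\theta\log m_i+c_i)\,m_i\quad(i\ge2),
\]
where $c_i=1$ if $m_i=u$, and $c_i=0$ otherwise. Then $\theta M_i\subset M_i$, $\theta u=u$, and $\theta$ annihilates the members of the scale that precede $u$. Put
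\[
\xi:=(u+d)\,\partial-\theta.
\]

\emph{Proof of (ii).} Write $b=c\,m^\lambda(1+\eta)$ with $\eta\to0$. Since $\log b\in M$ and $\log m_1\notin M$, we have $\lambda_1=0$. The chain rule applies to $\log(1+\eta)$. Hence $c(b)=\theta b/b-\theta\log b=\sum_{i\ge2}c_i\lambda_i$, which is the exponent of $u$ in $m^\lambda$.

\emph{Proof of (iii).} The vector field $Y=\theta\partial-\partial\theta+\partial$ annihilates $m_1$, because $\theta\partial m_1=-\partial m_1$. A direct computation gives $Ym_i=m_i\,Y\log m_i$ for $i\ge2$. By induction $Y=0$, and this says that $\xi$ commutes with $\partial$. Clearly $\xi u=d$. The germ $\omega$ is the unique solution in $(u/2,2u)$ of $\omega+d\ell+d\log(\omega/u)=u$, so $\omega$ and $\log\omega$ lie in $M$. Since $\omega\sim u$, we have $c(\omega)=1$. Applying $\xi$ to \eqref{eq:omega} gives $(1+d/\omega)\,\xi\omega+d=d$. Hence $\xi\omega=0$.

\emph{Proof of (iv).} By \eqref{eq:deg} it suffices to prove the bound for $\theta$. We do this on $M_r$, by induction on the length $r$ of an initial segment of the scale. The case $M_0=\R$ is trivial.

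Let $n=m^\lambda\in M_r$ tend to infinity. Then $\theta n/n-\theta a\in\R$, where $a=\sum_{i\ge2}\lambda_i\log m_i\in M_{r-1}$. If $a$ is bounded, then $\theta a\in\cO$ by induction. Otherwise $a\sim\log n$ by Lemma~\ref{lem:scales}, and $\theta a=-a^2\theta(1/a)$ with $\theta(1/a)\in\cO$. In both cases
\begin{equation}\label{eq:monomial}
\theta n/n\in(\log n)^2\,\cO.
\end{equation}

By Gaussian elimination, the real vector space of monomials has a basis $n_1,\dots,n_r$ with $n_j\to\infty$ and $\log n_j=o(\log n_{j+1})$. Put $N_i=\cR\langle n_1,\dots,n_i\rangle$. Then $N_r=M_r$, and $n_i$ exceeds every element of $N_{i-1}$. Let $b=g(n)\in N_i$ be nonzero, where now $n=(n_1,\dots,n_i)$, and let $b\asymp n^\lambda$. We claim that
\begin{equation}\label{eq:euler}
n_jg_j(n)\ll|b|,\qquad j\le i.
\end{equation}
For $t\in\cH$ with $1\le t\le2$, let $n(t)$ be obtained by replacing $n_j$ with $tn_j$. This tuple is independent, so each of its coordinates again exceeds everything definable from the preceding ones. By o-minimality, $n(t)$ and $n$ therefore lie in the same definable sets. In particular, $g$ is $C^1$ near $n(t)$ and $g(n(t))\ll n^\lambda$. The mean value theorem in $\cH$ gives $t$ with
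\[
n_jg_j(n(t))=g(n(2))-g(n(1))\ll n^\lambda.
\]
So an inequality $|y_jg_j(y)|\le C'y^\lambda$ with real $C'$ holds at $y=n(t)$, and hence at $y=n$. This proves \eqref{eq:euler}. It follows that
\begin{equation}\label{eq:theta}
\theta b\ll|b|\sum_{j\le i}|\theta n_j/n_j|,\qquad b\in N_i.
\end{equation}

We now prove the bound on $\cO\cap N_i$ by induction on $i$. If $n_i\in\cO$, it follows from \eqref{eq:monomial} and \eqref{eq:theta}. Let $n_i\notin\cO$ and $b\in\cO\cap N_i$, $b\neq0$. Then $b\asymp n^\lambda$ with $\lambda_i\le0$, so $b$ is bounded by an element of $N_{i-1}$. Write $b=h(n_i)$ with $h$ definable over $N_{i-1}$. In the structure $N_{i-1}$, the function $h$ is bounded near $+\infty$ and has a limit $b_0\in N_{i-1}$. The difference $\eta=b-b_0$ is smaller in absolute value than every positive element of $N_{i-1}$, so $\eta\ll n_i^{-\epsilon}$ for some $\epsilon>0$. By \eqref{eq:monomial} and \eqref{eq:theta}, both $\eta$ and $\theta\eta$ lie in $(\log n_i)^2n_i^{-\epsilon}\cO\subset\fm$. The bound for $b$ follows from the bound for $b_0$.
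\end{proof}

\subsection{Independence from the Lambert scale}

\begin{proposition}\label{prop:super}
For $d\neq0$, the residue field $\overline\cS$ is linearly disjoint from $\R((1/\omega_d))$ in $\widehat\cH$.
\end{proposition}

\begin{proof}
Any finite set of superpositions lies at the top of a finite tower of fields that begins with $\R\subset\R(u)$ and continues with steps $F\subset K$ of two kinds:
\begin{enumerate}
\item $K=F(y)$, where $y$ is algebraic over $F$, or is the exponential or logarithm of an element of $F$;
\item $K=F(\varphi(a),\varphi'(a),\varphi''(a),\dots)$, where $a\in F$ is non-constant and $\varphi$ is definable.
\end{enumerate}
For each step of the second kind, take a real M\"obius transform $b_0$ of $a$ that tends to $+\infty$, and put $b_{i+1}=\log b_i$. Let $j\ge0$ be the least index with $b_{j+1}\in\cO$; it exists because $b_0$ is bounded by an iterated exponential. Inserting steps of the first kind, we may assume that $b_0,\dots,b_{j+1}\in F$.

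By Lemma~\ref{lem:scales}, the whole tower lies in the field $M$ of a scale. Let $\xi$ be as in Proposition~\ref{prop:xi}. By (i) and (ii), each field of the tower is stable under $\partial$ and $\xi$. By (iv), $\xi$ preserves $\cO$ and $\fm$ and induces a continuous derivation of $\widehat M$. Let $Z$ be its kernel in $\widehat M$. By (iii), $Z$ is admissible and contains $\R((1/\omega))$. We show that the residue field of each member of the tower is linearly disjoint from $Z$.

This is clear for $\R$. For $\R\subset\R(u)$, and for steps of the first kind, apply Lemma~\ref{lem:law} and Corollary~\ref{cor:step} with $\delta=\partial$.

Consider a step of the second kind. For non-constant $b$ put $\chi(b)=\xi b/\partial b$. We claim that $\chi(a)\notin\fm$. Suppose otherwise. We have $\chi(b_0)=\chi(a)$ and
\[
\chi(b_i)=\chi(b_{i+1})-\frac{c(b_i)}{\partial b_{i+1}}.
\]
For $i<j$ we have $b_{i+1}\notin\cO$, so $\partial b_{i+1}\notin\cO$ by \eqref{eq:int}. Hence $\chi(b_j)\in\fm$. For $g=b_{j+1}\in\cO$ this gives $\xi\bar g=c(b_j)\in\R$. Since $\xi$ and $\partial$ commute, $\partial\bar g\in Z\cap\overline F=\R$. Thus $\bar g=ru+r'$ with real $r,r'$, and $r\ne0$ because $g\to\infty$. But then $b_j\asymp x^r$, so $c(b_j)=0$, while $\xi\bar g=rd\ne0$. This proves the claim.

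So $\chi(a)^{-1}\in\cO\cap F$. The derivation
\[
\delta=\partial-\chi(a)^{-1}\xi
\]
preserves $F$, $\cO$ and $\fm$, is continuous on $\widehat M$, and agrees with $\partial$ on $Z$. It annihilates $a$, and hence every $\varphi^{(i)}(a)$. Lemma~\ref{lem:law} and Corollary~\ref{cor:step} complete the induction.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proofs of Theorem \ref{thm:scale} and Corollary \ref{cor:conj}}
Let $F_0\subset\dots\subset F_m$ be a tower for $L$, and let $H$ be a Hardy field containing $F_m$, $u$ and $\omega$. Put $Z=\R((1/\omega))\subset\widehat H$. Any linear relation between $\overline F_0$ and $Z$ takes place in the completed residue field of $F_0(\omega)$, which also embeds in $\widehat\cH$. So $\overline F_0$ is linearly disjoint from $Z$ by Proposition~\ref{prop:super}. By Lemma~\ref{lem:law} and Corollary~\ref{cor:step} with $\delta=\partial$, so is $\overline F_m$. In particular $\overline F_m\cap Z=\R$.

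It follows that $L$ does not have the expansion $\sum c_j\omega^{-j}$. Hence, for some $J$, the germ $\omega^J(L-\sum_{j<J}c_j\omega^{-j})$ is unbounded, and therefore tends to $\pm\infty$. The same expression with $a_n$ in place of $L(n)$ is bounded. So $|a_n-L(n)|\ge\omega(n)^{-J}$ for large $n$, which proves Theorem~\ref{thm:scale}. \qed

\medskip
Corollary~\ref{cor:conj} follows from the theorem and the next lemma, with $d=\deg Q$.

\begin{lemma}\label{lem:change}
Let $y\to\infty$ satisfy $x=e^yy^dG$, where $d\neq0$ and $G\approx\sum_{j\ge0}c_jy^{-j}$ with $c_0>0$. Then $y\approx\omega_d+\sum_{j\ge0}e_j\omega_d^{-j}$ for some real $e_j$.
\end{lemma}

\begin{proof}
Put $t=1/\omega$ and $\eta=y-\omega$. Taking logarithms gives $\eta+d\log(1+t\eta)+\log G=0$. Since $y\sim u\sim\omega$, we have $\eta\to-\log c_0$. Replace $G$ by its first $J$ terms, with $1/y=t/(1+t\eta)$. This gives $\Theta_J(\eta,t)=O(t^J)$, where $\Theta_J$ is analytic near $(-\log c_0,0)$, vanishes there, and has $\eta$-derivative $1$ there. By the implicit function theorem, $\eta$ equals an analytic function of $t$ up to $O(t^J)$.
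\end{proof}

\subsection{Proof of Theorem \ref{thm:lambert}}\label{sec:lambertproof}
Work in a real closed Hardy field $H$ containing a tower $(F_i)$ for $L$, together with $u$, $\omega$ and $w=w_Q$. We have $\partial w=Q(w)/(Q(w)+Q'(w))$. By Lemma~\ref{lem:change}, the field $Z=\R(\bar w)$ is contained in $\R((1/\omega))$, so it is admissible. We show by induction that $\bar w$ is transcendental over each $\overline F_i$; equivalently, $\overline F_i$ is linearly disjoint from $Z$. Then $w-L\notin\fm$, as required.

The residue field of $\R(x)$ is $\R$, and linear steps are covered by Corollary~\ref{cor:step}. Consider a Lambert step $K=F(y)$. We may replace $F$ by its real closure and assume that $y\notin F$ and $\overline K\ne\overline F$. We have
\begin{equation}\label{eq:lambertode}
(1+1/y)\,\partial y=b\in F.
\end{equation}

There are $c,e\in F$ such that $z=(y-c)/e$ lies in $\cO$ and $\bar z\notin\overline F$. Indeed, if some $y-c$ had value outside the divisible group $\val F^\times$, then $\overline K=\overline F$. So if there were no such $z$, every $y-c$ would lie in $F^\times(1+\fm)$. The same would hold for every $(y-c)^2+e^2$, and hence for all of $K^\times$, again giving $\overline K=\overline F$.

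Since $\overline F$ is real closed and $\overline K$ is ordered, $\bar z$ is transcendental over $\overline F$. So $\overline K=\overline F(\bar z)$, and a polynomial in $F[z]$ lies in $\cO$ only if its coefficients do. Put $c_1=-(1+c)/e$. Equation \eqref{eq:lambertode} becomes
\begin{equation}\label{eq:z}
\partial z=-\frac{\partial e}{e}\,z+\frac{b-\partial c}{e}-\frac{b}{e^2(z-c_1)}.
\end{equation}

If $c_1\notin\cO$, then $(1-z/c_1)\,\partial z\in\cO$ is a polynomial in $z$ of degree at most $2$, so $\bar z$ satisfies a Riccati equation over $\overline F$. If $c_1\in\cO$, replace $z$ by $z-c_1$, so that $c=-1$ and $c_1=0$. Then $\partial e/e$, $b/e$ and $b/e^2$ lie in $\cO$. If $e\notin\cO$, then $b/e^2\in\fm$ and $\bar z$ satisfies a linear equation. If $e\in\fm$, then $b/e\in\fm$ and $\bar z^2$ satisfies a linear equation. In these three cases, Lemma~\ref{lem:law} and Proposition~\ref{prop:disjoint} show that $\bar w$ is transcendental over $\overline K$.

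In the remaining case $c=-1$ and $e\in\cO^\times$. Then $\overline K=\overline F(\bar y)$, $b\in\cO$, and \eqref{eq:lambertode} holds for the residues. We drop the bars on $y$, $w$ and $b$. Suppose that $w$ is algebraic over $\overline F(y)$. Then $E=\overline F(y,w)$ is a function field in one variable over $\overline F$. In the one-dimensional $E$-space $\Omega_{E/\overline F}$ consider the nonzero forms
\[
\mu_1=\dd w+\frac{\dd Q(w)}{Q(w)},\qquad\mu_2=\dd y+\frac{\dd y}{y}.
\]
The derivation $\partial$ induces the Lie derivative $g\,\dd h\mapsto\partial g\,\dd h+g\,\dd\partial h$ on this space \cite{Ax,Ros76}. It maps $\mu_1$ to $\dd1=0$ and $\mu_2$ to $\dd b=0$. So $\mu_1=\gamma\mu_2$ with $\partial\gamma=0$, that is, with $\gamma\in\R^\times$.

Comparing residues gives $\ord Q(w)=\gamma\ord y$ at every place of $E$. Hence $\gamma=p/q$ with integers $p$ and $q>0$, and $\beta=Q(w)^qy^{-p}$ has no zeros or poles. So $\beta$ is algebraic over $\overline F$. This gives $\dd Q(w)/Q(w)=\gamma\,\dd y/y$, and therefore $\dd(w-\gamma y)=0$. Thus $w=\gamma y+\beta'$ with $\beta'$ algebraic over $\overline F$. The identity $Q(\gamma y+\beta')^q=\beta y^p$ in the transcendental $y$ shows that $Q$ has only one root, a contradiction. \qed

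\subsection{Proof of Theorem \ref{thm:main}}
Assume (S), for the moment with any $\kappa$. Say that an element $L$ of a Hardy field \emph{approximates} $\log p_f$ if
\[
\log p_f(n)-L(n)\ll_N n^\nu(\log n)^{-N}\qquad\text{for every }N\text{ and all large }n.
\]
We must show that no closed formula does so when $\kappa\neq1$.

\begin{lemma}\label{lem:laplace}
Let $L$ approximate $\log p_f$. Then $L>0$, $x^{-\nu}L\in\cO^\times$ and $xL'\sim\nu L$. Moreover,
\begin{equation}\label{eq:legendre}
\Psi(L')=L-xL'+O(x^\nu u^{-N})\qquad\text{for every }N.
\end{equation}
If $\log p_f(n)-L(n)\to0$, then
\begin{equation}\label{eq:laplace}
\Psi(L')=L-xL'+\tfrac12\log(2\pi/|L''|)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi$ is decreasing, \eqref{eq:mellin} gives $\Psi(\rho)\le s\rho^{-s}D^*(s)$. With $s=\alpha+1/\log\rho^{-1}$ we get $\Psi(\rho)\ll\rho^{-\alpha}(\log\rho^{-1})^{\kappa+1}$. The bound $\log p_f(n)\le n\rho+\Psi(\rho)$ with $\rho=n^{\nu-1}$ then shows that $L\le x^\nu u^{\kappa+2}$.

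Suppose that $L\le x^\nu u^{-3}$. Then $\log p_f(n)\le n^\nu(\log n)^{-2}$ for large $n$. Maximizing $\log p_f(n)-n\rho/2$ over $n$ gives $\Psi(\rho)\ll\rho^{-\alpha}(\log\rho^{-1})^{-2}$. So $D^*(s)$ stays bounded as $s\to\alpha^+$, contrary to (S). Hence $L>x^\nu u^{-3}$.

By l'H\^opital's rule, $xL'/L$, $xL''/L'$ and $xL'''/L''$ tend to $\nu$, $\nu-1$ and $\nu-2$. So for a fixed large $x_0$, the function $h(t)=L(t)-tL'(x)$ is concave on $[x_0,\infty)$, with maximum $h(x)\sim(1-\nu)L(x)$. For some $c_1>0$ we have $L'(t)\le(1-c_1)L'(x)$ when $t\ge3x/2$. Hence
\[
h(t)\le h(x)-\tfrac{c_1}{4}\,tL'(x),\qquad t\ge2x.
\]
For $n\ge2x$ we have $\log p_f(n)-L(n)=o(nL'(x))$ uniformly. So these $n$ contribute $o(e^{h(x)})$ to $P(L'(x))=\sum_n p_f(n)e^{-nL'(x)}$. Each term with $n<2x$ is at most $\exp(h(x)+O(x^\nu u^{-N}))$, and the term $n=\lfloor x\rfloor$ has this size. This proves \eqref{eq:legendre}.

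For $|t-x|\le x^{1-\nu/4}$ we have, uniformly,
\[
h(t)-h(x)=-(\tfrac12+o(1))\,|L''(x)|\,(t-x)^2,\qquad |L''(x)|=x^{\nu-2+o(1)}.
\]
By concavity, $h(t)-h(x)\le-x^{\nu/2+o(1)}$ for all other $t\ge x_0$. Summing the Gaussian gives \eqref{eq:laplace}.
\end{proof}

\begin{lemma}\label{lem:saddle}
Let $L$ approximate $\log p_f$, and put $y=-(1+\alpha)\log L'$ and $d=\kappa-1$. Then $x=e^yy^dG$, where $G\approx\sum_{j\ge0}c_jy^{-j}$ with $c_0>0$. If $\alpha$ is a pole of order $k\geq2$, then $y-w_Q$ is negligible, where $Q(w)=Q_1(w/(1+\alpha))$.
\end{lemma}

\begin{proof}
Put $g(v)=e^{-\alpha v}\Psi(e^{-v})$. By \eqref{eq:mellin}, $\int_1^\infty g(v)e^{-zv}dv$ differs from $D^*(\alpha+z)$ by an entire function. Up to an entire function, $\int_1^\infty v^{\beta-1}e^{-zv}dv$ equals $(-z)^j\log(1/z)/j!$ if $\beta=-j$ is a non-positive integer, and $\Gamma(\beta)z^{-\beta}$ otherwise. Matching the singular terms in (S), we find real $b_j$ with $b_0\ne0$ and with the following property. For every $m$ and all large $J$, the $m$-th derivative of
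\[
I(z)=\int_1^\infty\big(g(v)-B_J(v)\big)e^{-zv}\,dv,\qquad B_J(v):=\sum_{j<J}b_jv^{d-j},
\]
is bounded as $z\to0^+$. For a pole of order $k$ we have $B_J=Q_0$ when $J\ge k$.

Now let $v=-\log L'$ and $\tilde g=e^{-\alpha v}(L-xL')$, as germs in $x$. Then $\partial v\to1-\nu$ and $v\asymp u$. By Lemma~\ref{lem:laplace}, $g(v)-\tilde g$ is negligible. The germ $v^m(\tilde g-B_J(v))$ lies in a Hardy field, so it has a limit in $[-\infty,\infty]$, and $v^m(g(v)-B_J(v))$ has the same limit. This limit is $0$, since otherwise $I^{(m)}(z)$ would be unbounded. Hence $\tilde g\approx\sum_jb_jv^{d-j}$. By \eqref{eq:deg}, this expansion may be differentiated termwise with respect to $v$.

Differentiate $L-xL'=e^{\alpha v}\tilde g$, and divide by $v'=-L''/L'$. This gives
\[
x=e^{(1+\alpha)v}\Big(\alpha\tilde g+\frac{d\tilde g}{dv}\Big).
\]
The first claim follows, with $c_0=\alpha b_0(1+\alpha)^{-d}$, which is positive because $x>0$. For a pole, the bracket is $Q_1(v)$ up to a negligible term. Then $y+\log Q(y)-u$ is negligible, and so is $y-w_Q$ by the mean value theorem.
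\end{proof}

Let $\kappa\ne1$, and suppose that a closed formula $L$ approximates $\log p_f$. Then $y$ is also a closed formula. By Lemmas~\ref{lem:saddle} and~\ref{lem:change}, it has a non-constant expansion in powers of $1/\omega_{\kappa-1}$. This contradicts Theorem~\ref{thm:scale} with $a_n=y(n)$. The last assertion of Theorem~\ref{thm:main} follows because the logarithm of a positive closed formula is a closed formula. \qed

\subsection{Proof of Theorem \ref{thm:class}}

\begin{proposition}\label{prop:osc}
Let $D$ be meromorphic on $\Re s\ge0$. If $p_f(n)$ is asymptotic to an element of a Hardy field, then \textup{(R)} holds. If \textup{(R)} holds, then $D$ has no non-real pole in $\Re s\ge0$.
\end{proposition}

\begin{proof}
By Landau's theorem $\alpha$ is a pole, so (S) holds. Put $E=\Psi-\Psi_\R$. Up to an entire function, $I(s)=\int_0^1E(\rho)\rho^{s-1}d\rho$ equals $D^*(s)$ minus its principal parts at the poles in $[0,\alpha]$. So the continuation of $I$ has no singularity on $[0,\alpha]$.

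Let $p_f(n)\sim e^{L(n)}$ with $L$ in a Hardy field. By \eqref{eq:laplace}, $E(L'(x))$ differs by $o(1)$ from an element of a Hardy field. So $E(\rho)$ has a limit in $[-\infty,\infty]$ as $\rho\to0^+$. If this limit were nonzero, then $E$ would have constant sign near $0$, and the abscissa of convergence of $I$ would lie in $[0,\alpha]$. By Landau's theorem it would be a singularity of $I$. Hence (R) holds.

Under (R), $I$ is holomorphic on $\Re s>0$, and $I(s)=o(1/\Re s)$ as $\Re s\to0^+$. So $D^*$ has no non-real pole in $\Re s\ge0$. The same holds for $D$, since $\Gamma(s)\zeta(s+1)$ has no zeros there.
\end{proof}

This proves that (R) is necessary in all three parts. In (ii), $k=1$ is necessary by Theorem~\ref{thm:main}. In (iii), let $k\ge2$ and let $p_f(n)\sim e^{L(n)}$ with $e^L$ a Lambert formula. By Lemma~\ref{lem:saddle}, the Lambert formula $-(1+\alpha)\log L'$ differs negligibly from $w_Q$. So $Q_1$ has a single root, by Theorem~\ref{thm:lambert}.

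Conversely, assume (A1)--(A3) and (R), and let $v$ be as in (i). Let $\rho_n$ be the minimum point of $n\rho+\Psi(\rho)$. By \cite[Theorem~2.1, Lemmas~5.2 and~5.4]{OY},
\begin{equation}\label{eq:OY}
p_f(n)\sim\frac{e^{n\rho_n+\Psi(\rho_n)}}{\sqrt{2\pi\Psi''(\rho_n)}},\qquad\rho_n\sim e^{-v},\qquad\Psi''(\rho_n)\sim C\,v^{k-1}e^{(\alpha+2)v}
\end{equation}
for a constant $C>0$. Put $\rho=e^{-v-\eta}$, with $\eta$ in a small fixed interval around $0$. By (R), the exponent in \eqref{eq:OY} differs by $o(1)$ from the minimum of $n\rho+\Psi_\R(\rho)$ on this interval. Since $ne^{-v}=e^{\alpha v}Q_1(v)$, we have
\[
n\rho+\Psi_\R(\rho)=e^{\alpha v}Q_1(v)\Big(e^{-\eta}+e^{\alpha\eta}\frac{Q_0(v+\eta)}{Q_1(v)}+\sum_i\epsilon_i\,\eta^{m_i}e^{p_i\eta}\Big).
\]
Here the sum is finite, the $m_i$ are non-negative integers, $0\le p_i<\alpha$, and $\epsilon_i$ is $e^{(p_i-\alpha)v}/Q_1(v)$ times a polynomial in $v$.

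Regard the bracket as an analytic function of $\eta$, $1/v$ and $\epsilon=(\epsilon_i)$ near the origin. For $\epsilon=0$ it has a critical point at $\eta=0$, with second derivative tending to $1+\alpha$. By the implicit function theorem, its minimum is analytic in $(1/v,\epsilon)$, and its Taylor coefficients in $\epsilon$ are rational functions of $v$. Each $\epsilon_i$ is exponentially small in $v$, so finitely many Taylor terms give the exponent up to $o(1)$. This proves \eqref{eq:normal}, whose right-hand side lies in a Hardy field.

If $k=1$, then the $r_j$ are polynomials and $v$ is an affine function of $\log n$. This completes (ii), and (iii) for $k=1$. If $Q_1(v)=c\,(v-v_0)^d$ with $d\ge1$, then $v=v_0+\frac{d}{1+\alpha}W(c'n^{1/d})$ for some $c'>0$. So \eqref{eq:normal} is a Lambert formula, which completes (iii). \qed

\section{Examples and applications}\label{sec:examples}

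Table~\ref{tab} summarizes the examples. Conditions (A1)--(A3) for its first three rows are verified in \cite[Section~6]{OY}. All poles there are real, so (R) holds.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Weight $f(n)$ & $\kappa$ & Asymptotic formula for $p_f(n)$\\
\midrule
$1$;\ $n$;\ $\sigma(n)$ & $1$ & elementary\\
$d(n)$;\ $\log n$ & $2$ & Lambert, but not closed\\
$d_r(n)$;\ $(\log n)^{r-1}$, with $r\ge3$ & $r$ & \eqref{eq:normal}, but neither closed nor Lambert\\
primes;\ sums of two squares & $0$;\ $1/2$ & not closed\\
$d(n)^j$;\ subgroups of the Heisenberg group & $2^j$;\ $2$ & not closed\\
squarefree numbers;\ ordered factorizations & $1$ & in no Hardy field\\
\bottomrule
\end{tabular}
\medskip
\caption{The possible asymptotic formulas for some classical weights.}\label{tab}
\end{table}

\subsection{Representations of $SU(2)^r$ and powers of the logarithm}
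Put $\Phi(z)=z^k(\alpha+z)D^*(\alpha+z)$. Then $Q_1(v)$ is the coefficient of $z^{k-1}$ in $\Phi(z)e^{zv}$. So the condition on $Q_1$ in Theorem~\ref{thm:class}(iii) says that $\Phi(z)=\Phi(0)e^{-v_0z}+O(z^k)$ for some $v_0$. It always holds for $k\le2$, and for $k\ge3$ it requires $(\log\Phi)''(0)=0$.

For $f=d_r$, the number $p_f(n)$ counts the $n$-dimensional representations of $SU(2)^r$, and $D=\zeta^r$. In terms of Euler's constant $\gamma$ and the Stieltjes constant $\gamma_1$,
\[
(\log\Phi)''(0)=(\log\Gamma)''(2)+(\log\zeta)''(2)-r(\gamma^2+2\gamma_1)=1.529\ldots-r\cdot0.1875\ldots.
\]
This is positive for $r\le8$ and negative for $r\ge9$. So there is no Lambert formula for any $r\ge3$. For $f(n)=(\log n)^{r-1}$ with $r\ge3$, the last term is absent and the conclusion is the same.

\subsection{Primes and other weights with only local information}
For the indicator of the primes, $D(s)-\log\frac1{s-1}$ is analytic at $1$, so $\kappa=0$. Hardy and Ramanujan \cite{HR17} proved that $\log p_f(n)\sim2\pi\sqrt{n/(3\log n)}$. By Theorem~\ref{thm:main}, no closed formula refines this to an error $O(\sqrt n\,(\log n)^{-N})$ for every $N$. No hypothesis on the zeros of $\zeta$ is needed.

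For the indicator of the sums of two squares, (S) holds with $\kappa=1/2$. For $d(n)^j$ with $j\geq1$ it holds with $\kappa=2^j$, although for $j\ge3$ the imaginary axis is a natural boundary of $D$. Theorem~\ref{thm:main} also applies to every subgroup zeta function with a multiple pole at a positive abscissa of convergence, such as that of the Heisenberg group \cite[Section~6.9]{OY}.

\subsection{Squarefree parts and ordered factorizations}
The Dirichlet series are $\zeta(s)/\zeta(2s)$ and $1/(2-\zeta(s))$. Both are meromorphic in $\mathbb C$ and have non-real poles with positive real part \cite[Sections~6.5 and~6.12]{OY}. By Proposition~\ref{prop:osc}, in neither case is $p_f(n)$ asymptotic to an element of a Hardy field.

\subsection{Bell numbers and the $n$-th prime}
By Moser and Wyman \cite{MW}, the number $B_n$ of partitions of an $n$-element set satisfies
\[
\log B_n=n\big(W(n)-1+1/W(n)\big)+O(\log n).
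\]
Let $\mathsf p_n$ be the $n$-th prime. The prime number theorem gives $\mathsf p_n=\li^{-1}(n)+O(n(\log n)^{-N})$ for every $N$. The germ $y=\log\li^{-1}(x)$ satisfies $x=e^yy^{-1}G$ with $G\approx\sum_jj!\,y^{-j}$. By Lemma~\ref{lem:change}, $\li^{-1}(x)/x=y/G$ has a non-constant expansion in powers of $1/\omega_{-1}$. Applying Theorem~\ref{thm:scale} to $(\log B_n)/n$ and to $\mathsf p_n/n$, we obtain the following.

\begin{corollary}
For every closed formula $L$ there is $c>0$ such that, for all large $n$,
\[
|\log B_n-L(n)|\ge n(\log n)^{-c}\qquad\text{and}\qquad|\mathsf p_n-L(n)|\ge n(\log n)^{-c}.
\]
\end{corollary}

By contrast, the closed formula $\li(x)$ gives the number of primes up to $x$ with a negligible relative error.

\section{Some further remarks}

\subsection{}
In a closed formula, the functions $\Gamma$, $\zeta$ and the arbitrary functions $\varphi$ are applied before the linear steps. Our proof does not cover their application to the output of a general linear step, because we construct $\xi$ only on the field of a scale. Special functions that solve linear differential equations over $\R(x)$ are not subject to this restriction.

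\subsection{}
Condition (S) does not include singularities such as $\log^2(1/(s-\alpha))$, which occurs for partitions into products of two primes. The saddle-point equation then leads to series in both $1/\omega$ and $1/\log\omega$. These are not annihilated by $\xi$, and we leave this case open.

\end{document}
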